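\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathscr L}
\newcommand{\N}{\mathscr N}
\newcommand{\W}{\mathscr W}
\newcommand{\E}{\mathscr E}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\dX}{\partial_\infty X}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Closedness and Hall rays of spiraling spectra\\ in variable negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Parkkonen and Paulin attached a spiraling spectrum to every closed geodesic of a cusped finite volume manifold with sectional curvature at most $-1$. We prove that this spectrum is always closed, that it always contains a Hall ray in dimension at least $3$, and that it contains one in dimension $2$ whenever the curvature is bounded from below. No bound on the derivatives of the curvature is needed. We give applications to approximation by quadratic irrationals.
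\end{abstract}

\section{Introduction}

Let $M$ be a smooth, complete, connected Riemannian manifold of finite volume, of dimension $n\geq2$ and of sectional curvature at most $-1$. Let $N$ be a Margulis neighbourhood of a cusp of $M$, and let $C$ be a closed geodesic. We ask which asymptotic amounts of spiraling around $C$ are achieved by geodesics coming out of the cusp.

The following definitions are due to Parkkonen and Paulin \cite{PP}. Let $\Lk_N(M)$ be the space of geodesic lines issued from the cusp that return to some compact set at arbitrarily large times, with its Hamenst\"adt distance $d_N$. Those that are asymptotic to $C$ form a subset $\Lk_{N,C}(M)$. Each $r\in\Lk_{N,C}(M)$ determines a homotopy class of paths from $\partial N$ to $C$, and $D(r)$ is the least length in this class. The {\it spiraling constant} of $\xi\in\Lk_N(M)-\Lk_{N,C}(M)$ is
$$
c(\xi)=\liminf_{r\in\Lk_{N,C}(M),\;D(r)\to+\infty}e^{D(r)}d_N(\xi,r)\;,
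$$
and the {\it spiraling spectrum} $\Sp_{N,C}(M)$ is the set of these constants. Our two main results are the following.

\begin{theo}[Cusick-type theorem]\label{theo:A}
The spectrum $\Sp_{N,C}(M)$ is closed. The spiraling constants of the lines asymptotic to closed geodesics other than $C$ are dense in it.
\end{theo}

\begin{theo}[Hall-type theorem]\label{theo:B}
Assume that $n\geq3$, or that $n=2$ and the curvature is bounded from below. Then $\Sp_{N,C}(M)$ contains an interval $[0,c]$ with $c>0$.
\end{theo}

In \cite[Theo.~1.2]{PP}, closedness is proved in constant curvature, and the existence of such an interval, called a {\it Hall ray}, in constant curvature with $n\geq3$. For a variant of the spectrum defined by crossratios, \cite[Coro.~5.5]{PP} gives a Hall ray when $n\geq3$ and the Hamenst\"adt spheres are topological spheres. As in \cite{PP}, we deduce closedness from a theorem of Maucourant \cite{Mau}. See also Weil \cite{Wei} on the density of periodic values in related spectra.

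Most of this paper concerns surfaces. Lin \cite{Lin} found a Hall ray in the spiraling spectra of the modular orbifold, using continued fractions. On hyperbolic surfaces, Schmidt and Sheingorn \cite{SS} obtained Hall rays in spectra of Markov type, for cusps and for simple closed geodesics, and Artigiani, Marchese and Ulcigrai \cite{AMU} in the Lagrange spectra of cusps. On surfaces of variable curvature, Hall rays for cusps were not expected to exist in general (see \cite{PP1,AMU}), and Moreira and Roma\~na \cite{MR} obtained intervals in dynamical spectra after perturbing the metric. Theorem \ref{theo:B} shows that for spiraling, every pinched metric has a full Hall ray. The one case that we leave open is that of surfaces whose curvature is unbounded below. We do not treat the spectra of cusp excursions.

Let us outline the proof for surfaces. The geodesics that spiral once by a prescribed amount form a curve, and we need a point on this curve whose two endpoints never spiral for long. The curve matches the distribution functions of two marginals of the Liouville measure. Since the curvature may oscillate arbitrarily fast in the cusps, we have no bounded distortion estimate with which to apply Hall's argument on sums of Cantor sets. Instead, we show in Section \ref{sec:liouville} that the Liouville measure is almost a product on all small boxes outside a sparse family. In Section \ref{sec:surfaces}, we avoid this family at both endpoints simultaneously.

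We end with two arithmetic consequences, whose terms are recalled in Section \ref{sec:dioph}. The first one is Lin's theorem when the subgroup is the full modular group.

\begin{coro}\label{coro:C}
(1) The quadratic Lagrange spectrum of any real quadratic irrational, relative to any finite index subgroup of ${\rm PSL}_2(\ZZ)$, contains a Hall ray.

(2) The quadratic Heisenberg-Lagrange spectra of \cite[\S6.2]{PP} are closed.
\end{coro}

\section{Preliminaries}

We refer to \cite{BH} for ${\rm CAT}(-1)$ geometry. Write $M=\Ga\backslash X$ with $X$ simply connected. The limit set of $\Ga$ is $\dX$. We denote by $\N_RA$ the closed $R$-neighbourhood of $A$, by $\pi_L$ the closest point map to a line $L$, by $d_p$ the visual distance on $\dX$ seen from $p$, and by $\phi^t$ the geodesic flow. An oriented geodesic line is identified with the pair $(y,x)$ of its negative and positive endpoints.

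In view of Section \ref{sec:dioph}, we allow $C$ to be a finite union of closed geodesics. The set $\LL$ of their lifts is locally finite, and for every $R>0$ (see the proof of \cite[Coro.~5.5]{PP}),
\begin{equation}\label{eq:overlap}
\sup_{L\neq L'\in\LL}\operatorname{diam}(\N_RL\cap\N_RL')<+\infty\;.
\end{equation}
Fix $L_0\in\LL$ with endpoints $\xi_\pm$, a point $o\in L_0$, and $\ga_0\in\Ga$ translating $L_0$ towards $\xi_+$. The constants implied by $O(\cdot)$ and $\ll$ depend only on such fixed data.

Let $L$ be a line with endpoints $L_\pm$, let $y\in\dX-\{L_\pm\}$ and let $p=\pi_L(y)$. The Hamenst\"adt distance defined by the horosphere centered at $y$ and tangent to $L$ is
\begin{equation}\label{eq:ham}
d_{y,L}(x,x')=\frac{d_p(x,x')}{d_p(x,y)\,d_p(x',y)}\;.
\end{equation}
For $g=(y,x)$, define
$$
F_L(g)=d_{y,L}(x,\{L_-,L_+\})\;,\qquad F'_L(g)=F_L(g)/d_{y,L}(L_-,L_+)\;.
$$
If $y\in\{L_\pm\}$, put $F_L(g)=F'_L(g)=0$.

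\begin{lemm}\label{lem:F}
(1) The maps $F_L,F'_L$ are continuous, and $F'_L\leq F_L\leq2F'_L$.

(2) The length of $g\cap\N_1L$ and the distance $d(\pi_L(y),\pi_L(x))$ are both equal to $\log^+(1/F_L(g))+O(1)$.

(3) There is a constant $c_0>0$ such that, if $y\notin\{L_\pm\}$, the point $q$ of $g$ on the above horosphere satisfies $d(q,L)\leq c_0+F'_L(g)$.
\end{lemm}

\begin{proof}
We have $d_p(L_-,L_+)=1$, and $1/\sqrt2\leq d_p(L_\pm,y)\leq1$ by comparison. This gives the inequalities in (1). As $\log^+(1/F'_L)$ is the crossratio penetration map, (2) follows from \cite[Eq.~(4),(5)]{PP}. Continuity follows from \eqref{eq:ham} where $y\notin\{L_\pm\}$, and from (2) elsewhere. By \eqref{eq:ham} and the triangle inequality, $1/d_p(x,y)\leq\sqrt2\,(1+F_L(g))$. Hence $d(q,p)\leq2\,d(p,g)\leq2\log(1+F_L(g))+O(1)$, which implies (3).
\end{proof}

Let $\xi_\infty$ be the center of a horoball covering $N$, and let $D(L)$ be the signed distance from this horoball to $L$. It is bounded below on $\LL$. The distance $d_{\xi_\infty,L}$ is $e^{D(L)}$ times the Hamenst\"adt distance of the horoball. Therefore the spiraling spectrum, denoted by $\Sp$ from now on, is the set of the numbers
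\begin{equation}\label{eq:c}
c(x)=\liminf_{L\in\LL,\;D(L)\to+\infty}F_L(\xi_\infty,x)\;,
\end{equation}
where $x$ is a conical limit point which is not an endpoint of a line of $\LL$. It is unchanged if we keep $\LL$ and replace $\Ga$ by a finite index subgroup. We define $\Sp'$ in the same way, using $F'_L$.

\section{The closedness of the spiraling spectra}

\begin{theo}\label{theo:closed}
The set $\Sp$ is the closure of the set of the numbers $\inf_{L\in\LL}F_L(g)$, where $g$ ranges over the oriented axes of the hyperbolic elements of $\Ga$. The same holds for $\Sp'$ and $F'_L$.
\end{theo}

\begin{proof}
Maucourant's theorem \cite[Theo.~2]{Mau} (see \cite[Theo.~4.10]{PP}) states that if $M$ is complete with curvature at most $-1$, and if $f:T^1M\to\RR$ is continuous and proper, then the set of finite values of $\liminf_{t\to+\infty}f(\phi^tv)$ is the closure of the set of values of $\min_tf(\phi^tv)$ for $v$ periodic.

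For $v\in T^1X$, let $g_v$ be the line $t\mapsto v(t)$ that it defines, and put
$$
f(v)=\min_{L\in\LL}\;\max\big\{F_L(g_v),\;d(v(0),L)-c_0\big\}\;.
$$
Locally, only finitely many $L$ matter. Hence $f$ induces a continuous map on $T^1M$, which is proper since $C$ is compact. By Lemma \ref{lem:F} (3), we have $\inf_tf(\phi^tv)=\inf_LF_L(g_v)$.

By continuity and properness, $\liminf_{t\to+\infty}f(\phi^tv)$ depends only on the positive endpoint $x$ of $g_v$, and it is finite exactly when $x$ is conical. It vanishes if $x$ is an endpoint of a line of $\LL$. We claim that otherwise it equals $c(x)$. We may assume that $g_v$ starts from $\xi_\infty$ and leaves the horoball at time $0$. Then $f(\phi^{D(L)}v)\leq F_L(g_v)$ by Lemma \ref{lem:F} (3), which gives one inequality. Conversely, let $t_j\to+\infty$ with $f(\phi^{t_j}v)$ bounded, and let $L_j$ achieve the minimum. No line occurs infinitely often among the $L_j$, since $x$ would be one of its endpoints. As $L_j$ is at bounded distance from $v(D(L_j))$, local finiteness forces $D(L_j)\to+\infty$. This proves the claim.

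It remains to see that $0\in\Sp$. Apply \cite[Prop.~4.2]{PP} to one $\Ga$-orbit in $\LL$. The point that it provides has constant $0$, and it is not an endpoint of a line of $\LL$ by \eqref{eq:overlap}. The proof for $F'_L$ is identical.
\end{proof}

By this proof, $\inf_LF_L(g)$ is the spiraling constant of the positive endpoint of the axis $g$, unless $g\in\LL$, in which case it is $0$. Since $0$ is not isolated in the spectrum \cite[Prop.~4.2]{PP}, Theorem \ref{theo:A} follows.

\section{Tame geodesics and Hall rays in dimension at least $3$}

A geodesic segment or ray is {\it $h$-tame} if it meets each $\N_1L$, for $L\in\LL$, in length at most $h$. A segment with endpoints in $\N_{R+1}L$ lies in $\N_1L$, except for two end pieces of length bounded in terms of $R$. Hence a segment or ray contained in the $R$-neighbourhood of an $h$-tame one is $(h+O_R(1))$-tame. We say that $x\in\dX-\{\xi_\pm\}$ is $h$-tame if the ray from $\pi_{L_0}(x)$ to $x$ is. This property is invariant under $\ga_0$.

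The following criterion holds in every dimension. It plays the role of \cite[Theo.~5.2]{PP}.

\begin{prop}\label{prop:criterion}
For every $h$, there exists $c_h>0$ such that if $x\neq y$ are $h$-tame and $F_{L_0}(y,x)\leq c_h$, then $F_{L_0}(y,x)\in\Sp$.
\end{prop}

\begin{proof}
Recall that there is a finite set $\Sigma\subset\Ga$ such that, whenever $d(o,\ga o)$ is large, some element of $\ga\Sigma$ is hyperbolic with axis at distance $O(1)$ from $o$. This follows by compactness from the next observation: if $\ga_j^{\pm1}o\to\zeta_\pm\in\dX$ and $\ga'^{-1}\zeta_-\neq\zeta_+$, then $\ga_j\ga'$ is eventually hyperbolic, with axis converging to $(\ga'^{-1}\zeta_-,\zeta_+)$.

Let $p_x,p_y$ be the projections of $x,y$ on $L_0$. If $c_h$ is small, they are far apart, so that $g=(y,x)$ passes within $O(1)$ of $p_y$ and then of $p_x$. Given $T$, choose a ray from $p_x$ to an endpoint of a line of $\LL$ that stays within distance $1$ of $[p_x,x[$ until time $T$. Stop it at the first point $q_+$, from time $T$ on, that lies in some $\N_1L$. Then $[p_x,q_+]$ is $(h+O(1))$-tame, and $d(q_+,\ga_+o)=O(1)$ for some $\ga_+\in\Ga$. Define $q_-,\ga_-$ similarly from $y$.

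For a suitable $\ga'\in\Sigma$, the axis $g_T$ of $\beta=\ga_+\ga'\ga_-^{-1}$ has a fundamental segment $S$ whose endpoints are within $O(1)$ of $q_\pm$. Hence $g_T\to g$ as $T\to+\infty$. For $T$ large, $S$ is the union of three segments lying within $O(1)$ of $[q_-,p_y]$, $[p_y,p_x]$ and $[p_x,q_+]$ respectively.

Let $L\in\LL$ be outside the orbit of $L_0$ under $\beta$. By \eqref{eq:overlap}, $\N_1L$ meets each $\beta^jS$ in length at most $2h+O(1)$, which is less than the length of $S$. So it meets $g_T$ in length at most $4h+O(1)$. By Lemma \ref{lem:F} (2), we have $F_L(g_T)\geq2c_h$ if $c_h$ is small enough in terms of $h$. Thus $\inf_LF_L(g_T)=F_{L_0}(g_T)$ for $T$ large. This converges to $F_{L_0}(g)$, and Theorem \ref{theo:closed} concludes.
\end{proof}

The next lemma is proved by an avoidance argument of the kind used in Schmidt games.

\begin{lemm}\label{lem:continuum}
For every $\epsilon>0$, there exists $h$ such that every continuum in $\dX$ of $d_o$-diameter at least $\epsilon$ contains a point $x$ with $[o,x[$ $h$-tame.
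\end{lemm}

\begin{proof}
Let $K$ be a continuum with diameter in $[e^{-t},2e^{-t}]$. The rays from $o$ to $K$ are $O(1)$-close until time $t$. By \eqref{eq:overlap}, there is a constant $\Delta$ such that, if $t\geq\Delta$, at most one $L\in\LL$ has $\N_1L$ containing one of these rays during $[t-\Delta,t]$. If the ray to $x$ is in this $\N_1L$ at time $t+T$, then $d_o(x,\{L_\pm\})\ll e^{-t-T}$.

Being connected, $K$ has three points at mutual distances at least $e^{-t}/2$. One of them is at distance at least $e^{-t}/4$ from $\{L_\pm\}$. It lies in a subcontinuum $K'$ with diameter in $[e^{-t-T},2e^{-t-T}]$, namely its component in the closed ball of $K$ of radius $e^{-t-T}$ around it. If $T$ is a large constant, no ray from $o$ to $K'$ stays in the $1$-neighbourhood of a line of $\LL$ during $[t-\Delta,t+T]$.

Start with $t_0=\max\{\Delta,\log(4/\epsilon)\}$ and iterate. The intersection point of the resulting nested continua is as required, with $h=t_0+2T+\Delta$.
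\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:B} when $n\geq3$]
By the lemma, we may fix a point $y$ which is $h$-tame for some $h$. For $0<c\leq1/2$, the compact set $S_c=\{x:d_{y,L_0}(x,\xi_+)=c\}$ separates $\xi_+$ from $\xi_-$, and $F_{L_0}(y,\cdot)=c$ on it. By Lemma \ref{lem:F} (2), for $c$ small, a power of $\ga_0$ maps $S_c$ into a fixed compact subset $Z$ of $\dX-\{\xi_\pm\}$.

If a closed subset of a sphere of dimension at least $2$ separates two points, then so does one of its components (the Phragm\'en-Brouwer property, see \cite[Chap.~II]{Wil}). A subset of $Z$ that separates $\xi_+$ from $\xi_-$ has diameter bounded below, since $Z$ is covered by finitely many open cells that avoid $\xi_\pm$ and have connected complements. By Lemma \ref{lem:continuum}, $S_c$ therefore contains an $h'$-tame point, with $h'$ independent of $c$. Proposition \ref{prop:criterion} gives $c\in\Sp$ for all small $c>0$, and $0\in\Sp$.
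\end{proof}

\section{The Liouville measure of a pinched surface}\label{sec:liouville}

In this section and the next, $X$ is a surface with curvature $-k$, where $1\leq k\leq k_0^2$. We may assume that $\Ga$ preserves the orientation.

\subsection{Boxes and words}

Let $\lambda$ be the Liouville measure on the space of oriented geodesics. On those that cross a given line in a given direction, at arclength $z$ and with angle $\varphi$ to the normal, it is $\frac12\cos\varphi\,dz\,d\varphi$. The measure $d\lambda\,dt$ is proportional to the volume of $T^1X$. A {\it box} is a product $A\times B$ of two arcs of $\dX$ with disjoint closures. Put $\br{\xi,\xi'}=2\log d_o(\xi,\xi')$. For $\xi_1,\dots,\xi_4$ in cyclic order, Crofton's formula gives the classical identity (see \cite{Ota})
\begin{equation}\label{eq:otal}
2\,\lambda([\xi_1,\xi_2]\times[\xi_3,\xi_4])=\br{\xi_1,\xi_3}+\br{\xi_2,\xi_4}-\br{\xi_2,\xi_3}-\br{\xi_1,\xi_4}\;.
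\end{equation}

We code geodesics by cutting sequences, as Series \cite{Ser} does on the modular surface. The surface $M$ has finite type and its ends are cusps. Fix a geodesic ideal triangulation of $M$, and lift it to $X$. We discard the null set of geodesics that have a vertex as an endpoint. Any other geodesic turns left or right in each triangle it crosses, and switches infinitely often in both time directions.

A {\it gate} is a cooriented edge together with one of the patterns left-right or right-left. The geodesics that cross the edge in the given direction, with this pattern in the two adjacent triangles, form a box. Its two arcs are cut off by opposite sides of an ideal quadrilateral. A {\it letter} is a $\Ga$-orbit of pairs of consecutive gates. It is determined by the orbit of its first gate and by its {\it size}, the number of triangles between its gates.

The group $\Ga$ acts freely on the gates with finitely many orbits. Let $\Omega$ be the disjoint union of the boxes of a set of representatives. We identify $\omega\in\Omega$ with its sequence of letters $(\omega_j)_{j\in\ZZ}$, where $\omega_1$ starts at the given gate. The past $(\omega_j)_{j\leq0}$ codes the negative endpoint, and the future $(\omega_j)_{j\geq1}$ codes the positive one. After normalization, $\lambda$ gives a probability measure $\PP$ on $\Omega$, invariant under the shift $\sigma$.

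For a word $w$ of length $|w|$ occurring in $\Omega$, the cylinder $[w]=\{\omega_1\cdots\omega_{|w|}=w\}$ is a box $A\times B$. Prescribing the preceding letter replaces $A$ by a subarc, and prescribing the following letter replaces $B$ by a subarc. We write $P(w)=\PP([w])$, $P(\emptyset)=1$ and $P(z|w)=P(wz)/P(w)$.

\begin{lemm}\label{lem:coding}
There exists $\nu\in\;]0,1]$ such that $P(w)\ll e^{-\nu|w|}$, and such that the letters of size greater than $s$ have total probability $O(s^{-\nu})$.
\end{lemm}

\begin{proof}
The geodesics of $\Omega$ meet a fixed ball around $o$. Those that also meet a given line, or unit ball, at distance $R$ from $o$ have measure $O(e^{-R})$, by comparison of visual angles. Opposite sides of the quadrilateral of a gate are at distance bounded below, and along a geodesic the quadrilaterals of every second gate have disjoint interiors. This gives the first claim.

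An edge meeting $B(o,R)$ passes within $O(1)$ of a point of $\Ga o\cap B(o,2R+O(1))$. By volume comparison, there are at most $e^{O(R+1)}$ such edges. So the edge reached from a gate of $\Omega$ after $s$ equal turns is at distance at least $\nu\log s-O(1)$ from $o$, for $\nu$ small. This gives the second claim.
\end{proof}

For $r\in\{1,\frac12,\frac14,\dots\}$, let $\W_r=\{w:r/2<P(w)\leq r\}$ and $l_r=\log(2/r)$. The words with $P(w)>r/2$ have length $O(l_r)$. So at most $O(l_r)$ of them start, or end, at a given place of a given sequence, and $\operatorname{Card}\W_r\ll l_r/r$.

From now on, $\kappa$ denotes a positive exponent that may decrease from line to line. A set $\mathscr B$ of words is {\it thin} if $\sum_{w\in\mathscr B\cap\W_r}P(w)\ll r^\kappa$. For any nonnegative weights $\mu(w)$, H\"older's inequality and the bound on $\operatorname{Card}\W_r$ show that
\begin{equation}\label{eq:holder}
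\sum_{w\in\mathscr B\cap\W_r}\mu(w)\ll r^\kappa\ \text{ for all }r\quad\Longrightarrow\quad\sum_{w\in\mathscr B}|w|\,\mu(w)^\theta\ll1\;,
\end{equation}
for all $\theta<1$ close enough to $1$ in terms of $\kappa$.

\subsection{Almost linearity of the geodesic flow}

Given $v\in T^1X$, let $(t,z)$ be the Fermi coordinates along $g_v$. The metric is $J^2dt^2+dz^2$, where $\partial_z^2J=kJ$ and $J=1+O(z^2)$ for $|z|\leq1$. A geodesic making a small angle $\varphi$ with $\partial_t$ satisfies
\begin{equation}\label{eq:geod}
\frac{dz}{dt}=J\tan\varphi\;,\qquad\frac{d\varphi}{dt}=\partial_zJ=\int_0^zkJ\,dz'\;.
\end{equation}

\begin{lemm}\label{lem:linear}
There exists $\epsilon_0\in\;]0,1[$ with the following property. For $\delta>0$ small, put $T=\epsilon_0\log(1/\delta)$. There is a set $\E_\delta\subset T^1M$ of volume $O(\delta^{1/40})$ such that, if $v$ does not project into $\E_\delta$, there is a continuous map $q:\RR\to[1,2k_0^2]$ for which every solution of \eqref{eq:geod} with $|z(0)|,|\varphi(0)|\leq\delta$ satisfies
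$$
|z|+|\varphi|\leq2\delta^{0.99}\quad\text{and}\quad|z-\zeta|\leq\delta\quad\text{on }[-T,T]\;.
$$
Here $\zeta''=q\zeta$, $\zeta(0)=z(0)$ and $\zeta'(0)=\varphi(0)$.
\end{lemm}

\begin{proof}
We first show that the fast oscillations of $k$ average out along most geodesics. This is an elementary instance of velocity averaging (compare \cite{GLPS}). Let $\ell=\delta^{1/8}$ and $\rho=\ell^4$. The symmetric kernel $\chi(x,y)=\frac3{\pi\rho^3}(\rho-d(x,y))_+$ has integral between $1$ and $1+O(\rho^2)$. So $\bar k(x)=\int\chi(x,y)k(y)\,dy$ is $\Ga$-invariant and $O(1/\rho)$-Lipschitz, with values in $[1,2k_0^2]$. Put $\tilde k=k-\bar k$ and $A(v)=\frac1\ell\int_0^\ell\tilde k(v(s))\,ds$. By the invariance of the volume,
$$
\int_{T^1M}A^2=\frac2{\ell^2}\int_M\tilde k(x)\Big(\int_{T^1_xM}\int_0^\ell(\ell-s)\,\tilde k(v(s))\,ds\,dv\Big)dx\;.
$$
Lift $x$ to $X$. The area element in polar coordinates is $s(1+O(\ell^2))\,ds\,dv$. Hence the inner integral is $\int_XQ\tilde k+O(\ell^3)$, where
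$$
Q(y)=\frac{(\ell-d(x,y))_+}{\max\{d(x,y),\ell^2\}}\;.
$$
The map $Q$ is $\ell^{-3}$-Lipschitz and supported in $B(x,\ell)$. By the symmetry of $\chi$,
$$
\int Q\tilde k=\int k(y)\Big(Q(y)-\int\chi(y,y')Q(y')\,dy'\Big)dy=O(\ell^2\cdot\rho\ell^{-3})=O(\ell^3)\;.
$$
Thus $\int A^2\ll\ell$ and $\int|A|\ll\delta^{1/16}$.

Take $\epsilon_0=1/(400k_0^2)$ and $Z=2\delta^{0.99}$. By \eqref{eq:geod} and Gronwall's lemma, $|z|+|\varphi|\leq2\delta e^{4k_0^2T}=Z$ on $[-T,T]$. Let $v_{t,z}$ be the unit vector $\partial_t/J$ at the point $(t,z)$. The map $v\mapsto v_{t,z}$ preserves the volume, being a composition of geodesic flows and quarter turns. Therefore
$$
G(v)=\frac\ell Z\sum_{|j|\leq1+T/\ell}\;\int_{-Z}^Z|A(v_{j\ell,z})|\,dz
$$
has integral $O(T\delta^{1/16})$, and $\E_\delta=\{G>\delta^{1/40}\}$ has the required volume.

Let $q(t)=\bar k(t,0)$. Integrating \eqref{eq:geod}, we get for $|t|\leq T$
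$$
z(t)=z(0)+\int_0^t\varphi+O(TZ^3)\;,\qquad\varphi(t)=\varphi(0)+\int_0^tqz+e(t)+O(TZ^2/\rho)\;,
$$
where $e(t)$ is the signed integral of $\tilde k$ over the region between $g_v$ and the geodesic, from time $0$ to time $t$.

Over $[j\ell,(j+1)\ell]$, we have $z=z(j\ell)+O(\ell Z)$. So this part of the region agrees, up to area $O(\ell^2Z)$, with the region swept out by the segments of length $\ell$ directed by $v_{j\ell,z'}$, for $z'$ between $0$ and $z(j\ell)$. This sweeping is given by Fermi coordinates along the line $\{t=j\ell\}$, and has Jacobian $1+O(\ell^2)$. The contribution to $e(t)$ is hence, up to sign,
$$
\ell\int_0^{z(j\ell)}A(v_{j\ell,z'})\,dz'+O(\ell^2Z)\;.
$$
An incomplete interval contributes $O(\ell Z)$. So $|e(t)|\leq ZG(v)+O(T\ell Z)$.

Outside $\E_\delta$, all the error terms are thus $O(Z\delta^{1/40})$. Gronwall's lemma gives $|z-\zeta|\ll Z\delta^{1/40}e^{4k_0^2T}\ll\delta^{1.005}$.
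\end{proof}

Put $\kappa_0=\epsilon_0/4$. A nonempty word $w$, with $[w]=A\times B$, is {\it flat} if for all subarcs $A'\subset A$ and $B'\subset B$,
$$
\Big|\frac{\lambda(A'\times B')}{\lambda(A\times B)}-\frac{\lambda(A'\times B)\,\lambda(A\times B')}{\lambda(A\times B)^2}\Big|\leq P(w)^{\kappa_0}\;.
$$

\begin{lemm}\label{lem:flat}
The words that are not flat form a thin set.
\end{lemm}

\begin{proof}
Let $w\in\W_r$ with $r$ small. The diagonals of the ideal quadrilateral spanned by $A$ and $B$ meet at a point $o_w$, from which $A$ and $B$ are seen under opposite angles of the same size $\vartheta$. By \eqref{eq:otal} and comparison with curvature $-k_0^2$, we have $\lambda(A\times B)\geq-\frac2{k_0}\log\cos\frac\vartheta2$. So $\vartheta\ll\sqrt r$.

The endpoints of a geodesic of the box make an angle at least $\pi-\vartheta$ at $o_w$. By comparison, this geodesic is $O(\vartheta)$-close to the union of the two rays from $o_w$ to its endpoints. Hence any two geodesics of the box are $O(\sqrt r)$-close in $B(o_w,10)$.

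Let $v$ be tangent to one of them at a point of $B(o_w,2)$. In the coordinates $(z,\varphi)$ at $t=0$ defined by $v$, the box lies in a square $|z|,|\varphi|\ll\sqrt r$. Let $\delta=c_1\sqrt r$, with $c_1$ a large constant. We claim that $w$ is flat if $v$ does not project into $\E_\delta$.

By Sturm comparison, $\zeta(\pm T)=\alpha_\pm Y_\pm$, where $\alpha_\pm\geq\cosh T$ and $Y_\pm=z\pm\beta_\pm\varphi$ with $1\ll\beta_\pm\leq1$. Put $\delta'=10\,\delta/\cosh T$. Let $g,g'$ be geodesics in the square $|z|,|\varphi|\leq\delta$ with $Y_+(g')\geq Y_+(g)+\delta'$. By Lemma \ref{lem:linear}, $g'$ is at least $8\delta$ above $g$ at $t=T$, so that its distance to $g$ is there at least $4\delta$. At $t=0$, this distance is at most $2\delta$. By convexity, $g'$ moves away from $g$ after time $T$. Its positive endpoint is therefore above that of $g$, in the arc at infinity of $\{t>0\}$. The same holds for $Y_-$ and the negative endpoints.

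Let $I_-(A')$ and $I_+(B')$ be the intervals $Y_-(A'\times B)$ and $Y_+(A\times B')$. The parallelogram $\{Y_-\in I_-(A'),\,Y_+\in I_+(B')\}$ contains $A'\times B'$, and it lies in the square $|z|,|\varphi|\leq\delta$ if $c_1$ is large. By the previous paragraph, it is contained in $A'\times B'$ once both intervals are shortened by $2\delta'$ at each end. Hence
$$
\lambda(A'\times B')=\frac{|I_-(A')|\,|I_+(B')|}{2(\beta_-+\beta_+)}+O(r^{1+\epsilon_0/2})\;.
$$
As $\lambda(A\times B)$ is comparable to $r$, the claim follows.

All the geodesics of the box meet $B(o_w,1)$, so that $d(o,o_w)\ll l_r$, as in the proof of Lemma \ref{lem:coding}. Thus if $w$ is not flat, every $\omega\in[w]$ spends at least a unit of time in $\E_\delta$, within time $O(l_r)$ of its gate. The unit flow box over $\Omega$ projects to $T^1M$ with bounded multiplicity, and the flow preserves the volume. So such $\omega$ have probability $O(l_r\delta^{1/40})$. The words of $\W_r$ that are not flat therefore have total probability $O(l_r^2r^{1/80})$.
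\end{proof}

\subsection{Exceptional words}

For a word $u=awb$, where $a,b$ are letters and $w$ may be empty, put
$$
\iota(u)=\log\frac{P(b|aw)}{P(b|w)}\;.
$$
If $w'$ is a suffix of $w$, then by telescoping
\begin{equation}\label{eq:telescope}
\log\frac{P(z|w)}{P(z|w')}=\sum\iota(u)\;,
\end{equation}
where $u$ ranges over the subwords of $wz$ that start before $w'$ and end in $z$. At most $j$ of them have length $j$. Let $\alpha=\kappa_0/4$, and call $u$ {\it exceptional} if $|\iota(u)|>P(u)^\alpha$.

\begin{prop}\label{prop:exc}
The exceptional words form a thin set.
\end{prop}

\begin{proof}
Call $u=awb$ {\it abrupt} if $P(w)\geq P(u)^{1-\alpha}$. The words of $\W_r$ in which $a$ or $b$ has size greater than $s$ have total probability $O(l_rs^{-\nu})$. The other abrupt words of $\W_r$ have total probability
$$
\ll s^2r^\alpha\sum_{P(w)>r/2}P(w)\ll s^2r^\alpha l_r\;.
$$
Taking $s=r^{-\alpha/3}$ shows that the abrupt words form a thin set.

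The words $u\in\W_r$ that are not abrupt, and whose middle word $w$ is not flat, have total probability at most $\sum P(w)$, summed over the nonflat $w$ with $P(w)\leq\sqrt r$. By Lemma \ref{lem:flat}, they form a thin set too. For every remaining word,
$$
|1-e^{-\iota(u)}|\leq P(w)^{1+\kappa_0}/P(u)\leq P(u)^{2\alpha}\;,
$$
so that only finitely many of them are exceptional.
\end{proof}

Let $\Omega_r$ be the set of $\omega$ having an exceptional subword $u=\omega_i\cdots\omega_j$ with $i\leq0<j$ and $P(u)\leq r$. By the proposition, $\PP(\Omega_r)\ll r^\kappa$.

\begin{coro}\label{coro:atoms}
The measure $\PP$ is absolutely continuous with respect to the product of the laws of the past and of the future. Up to a null set, $\Omega$ is a finite or countable union of ergodic components of positive measure.
\end{coro}

\begin{proof}
Almost every $\omega$ lies outside some $\Omega_r$. By \eqref{eq:telescope}, the sequence
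$$
P(\omega_1\cdots\omega_j|\omega_{-j}\cdots\omega_0)/P(\omega_1\cdots\omega_j)
$$
is then bounded, which proves the first claim. Modulo null sets, an invariant set is measurable with respect to the past, and also with respect to the future. A disjoint union of invariant sets of measure at most $1/j$ is thus almost contained in a set of product measure at most $1/j$. Hence the invariant $\sigma$-algebra has no nonatomic part.
\end{proof}

A recent preprint of He, Wang and Yang \cite{HWY} shows that the geodesic flow is in fact ergodic. We will not need this.

We say that a measure $\mu=({\bf1}_{U_1}+{\bf1}_{U_2})\,\PP$ is {\it admissible} if $U_1,U_2$ are Borel subsets of the box of one and the same gate, and if all the slices $\{x:(y,x)\in U_i\}$ are arcs, possibly empty. Write $\mu(w)=\mu([w])$ and $\mu(z|w)=\mu(wz)/\mu(w)$. For a constant $\alpha'\in\;]0,\alpha]$ to be chosen, call a word $u=wb$ of length at least $2$ {\it $\mu$-exceptional} if $\mu(u)>0$ and
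$$
\Big|\log\frac{\mu(b|w)}{P(b|w)}\Big|>P(u)^{\alpha'}\;.
$$

\begin{prop}\label{prop:sums}
There exist $\alpha'$ and $\theta\in\;]0,1[$ such that, uniformly in the admissible measure $\mu$,
$$
\sum_{u\ {\rm exceptional}}|u|\,P(u)^\theta\;+\sum_{u\ \mu\text{-}{\rm exceptional}}|u|\,\mu(u)^\theta\ll1\;.
$$
\end{prop}

\begin{proof}
The first sum is bounded by \eqref{eq:holder}. For the second one, put $V(w)=\sum_b|\mu(wb)-\mu(w)P(b|w)|$. We claim that
\begin{equation}\label{eq:V}
\sum_{w\in\W_r}V(w)\ll r^\kappa\;.
\end{equation}
To prove this, we may assume that $U_2$ is empty. Let $\PP_y$ be the law of the future given the past $y$. Almost surely, $\PP_y(w)=\lim_jP(w|\omega_{-j}\cdots\omega_0)$. Suppose that $\omega\notin\Omega_{\sqrt r}$ has past $y$ and that its future starts with $wb$, where $w\in\W_r$. Then
\begin{equation}\label{eq:cond}
\Big|\log\frac{\PP_y(b|w)}{P(b|w)}\Big|\ll r^{\alpha/2}\quad\text{and}\quad\PP_y(w)\ll\sqrt r\;.
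\end{equation}
The first bound follows from \eqref{eq:telescope} and Lemma \ref{lem:coding}. For the second, let $p$ be the longest suffix of the past with $P(p)>\sqrt r$. Then \eqref{eq:telescope} gives $\PP_y(w)\ll P(w|p)\leq P(w)/P(p)$.

Now $V(w)$ is at most the average over $y$ of the analogous quantity $V_y(w)$ for the restriction of $\PP_y$ to the slice of $U_1$ at $y$. If the positive arc of $[w]$ misses the slice, then $V_y(w)=0$. If it lies in the slice, then
$$
V_y(w)=2\sum_b\big(\PP_y(wb)-\PP_y(w)P(b|w)\big)_+\;.
$$
For each $y$, at most two words of each length remain, and they satisfy $V_y(w)\leq2\,\PP_y(w)$. Using \eqref{eq:cond} outside $\Omega_{\sqrt r}$, we get
$$
\sum_{w\in\W_r}V(w)\ll l_r\big(r^{\alpha/2}+\sqrt r+\PP(\Omega_{\sqrt r})\big)\;,
$$
which proves \eqref{eq:V}.

Let $u=wb\in\W_r$ be $\mu$-exceptional. If $P(w)>\sqrt r$, then $u$ belongs to the thin set of abrupt words, and $\mu(u)\leq2P(u)$. Otherwise, we use $\mu(u)\ll r^{-\alpha'}|\mu(wb)-\mu(w)P(b|w)|$. By \eqref{eq:V}, these words have total mass $O(r^{\kappa/2-\alpha'})$. Choose $\alpha'$ small and apply \eqref{eq:holder}.
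\end{proof}

\section{Hall rays on surfaces}\label{sec:surfaces}

\subsection{An intersection property}

A {\it parametrization} of an admissible measure $\mu$ of mass $\|\mu\|$ is a continuous injective map $s\mapsto x(s)$, from $[0,\|\mu\|]$ to the closed positive arc of its gate, that sends the Lebesgue measure to the distribution of the positive endpoint under $\mu$. The following result replaces Hall's theorem on sums of Cantor sets.

\begin{prop}\label{prop:game}
For every $m_0>0$, there exists $h$ with the following property. If $x_1,x_2$ are parametrizations of two admissible measures having the same mass, at least $m_0$, then for some $s$ both rays $[o,x_1(s)[$ and $[o,x_2(s)[$ are $h$-tame.
\end{prop}

We construct $s$ by nested intervals, and keep track of the exceptional words through a sum of $\theta$-th powers of lengths. This device comes from the potential game, which Broderick, Fishman and Simmons \cite{BFS} applied to Hall's classical theorem.

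\begin{proof}
{\bf Choice of the constants.} Let $\ve=1/100$ and $R=4/(\nu\ve)$. By Corollary \ref{coro:atoms}, there is a finite union $E$ of ergodic components, each of measure at least some $e_0>0$, with $\PP(\Omega-E)\leq\ve m_0$. Write $\omega^{(j)}=\omega_{-j+1}\cdots\omega_0$, and define
$$
H(\omega)=\sup_{j\geq0}\;\log\frac2{P(\omega_1|\omega^{(j)})}\;,\qquad\psi(w)=\sum_{z\neq\emptyset\,:\;wz\ {\rm exceptional}}P(z|w)^\theta\;.
$$
The partition into letters has finite entropy by Lemma \ref{lem:coding}, so $H$ is integrable by Chung's lemma (see \cite[\S6.2]{Pet}). By Proposition \ref{prop:sums}, $\sum_wP(w)\psi(w)$ is finite. Choose $H_0>0$ with $\int_{\{H>H_0\}}H\,d\PP<\ve\nu e_0/8$, and put $\eta=e^{-H_0}/R$.

Next, choose an integer $m$ and a finite set $\mathscr S$ of words of length $m$ such that:
\begin{enumerate}
\item[(i)] $\sum_{j>m}(j+1)\sup_{|u|=j}P(u)^{\alpha'}\leq\log2$;
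\item[(ii)] no $p\in\mathscr S$ occurs in the code of a line of $\LL$, with either orientation, and every $p\in\mathscr S$ satisfies $\PP(\Omega-E\,|\,\omega^{(m)}=p)\leq\ve\eta$;
\item[(iii)] $\int_{E-G}H\,d\PP<\ve\nu e_0/4$, where
$$
G=\Big\{\omega\;:\;H(\omega)\leq H_0,\quad\omega^{(m)}\in\mathscr S,\quad\sum_{j>m}\psi(\omega^{(j)})\leq\ve\eta/4\Big\}\;.
$$
\end{enumerate}
This is possible for $m$ large. Indeed, the lines of $\LL$ have finitely many codes, all periodic, so their subwords of length $m$ have total probability tending to $0$. Moreover, $\PP(\Omega-E\,|\,\omega^{(m)})$ and $\sum_{j>m}\psi(\omega^{(j)})$ tend to $0$ almost everywhere on $E$. By (iii) and Birkhoff's theorem, almost everywhere on $E$,
\begin{equation}\label{eq:birkhoff}
\lim_{T\to+\infty}\Sigma_T<\ve\;,\quad\text{where}\quad\Sigma_T=\frac1T\sum_{0\leq j\leq3T/\nu}(H{\bf1}_{\Omega-G})\circ\sigma^j\;.
\end{equation}

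\noindent{\bf Obstacles and positions.} Consider one admissible measure $\mu$ of mass at least $m_0$, with a parametrization $x$. Let $I(w)$ be the set of $s$ such that $x(s)$ lies in the open positive arc of $[w]$. It is an interval of length $\mu(w)$.

If $|w|\geq m$, an {\it obstacle} of $w$ is a word $wz$, with $z\neq\emptyset$ and $\mu(wz)>0$, which is $\mu$-exceptional or has an exceptional suffix of length greater than $|z|+m$, and such that no shorter nonempty prefix of $z$ has this property. Let $p$ be the suffix of length $m$ of $w$. If $z=z_1\cdots z_j$, if $\mu(wz)>0$ and if no prefix of $wz$ is an obstacle of $w$, then by \eqref{eq:telescope} and (i),
\begin{equation}\label{eq:compare}
\mu(z|w)\leq2P(z|p)\;,\qquad\mu(z_j|wz_1\cdots z_{j-1})\geq\tfrac12P(z_j|pz_1\cdots z_{j-1})\;.
\end{equation}

A {\it position} is a pair $(w,I)$, where $w$ ends with a word of $\mathscr S$ and $I\subset I(w)$ is a compact interval, such that $|I|\geq\eta\,\mu(w)>0$ and
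\begin{equation}\label{eq:potential}
\sum_{u\text{ obstacle of }w,\;I(u)\cap I\neq\emptyset}\big(\mu(u)/|I|\big)^\theta\leq\ve\;.
\end{equation}
We also allow the {\it initial position} $(\emptyset,[0,\|\mu\|])$. For it, $p$ is empty, and the obstacles are the $\mu$-exceptional words of length greater than $n_0$. By Proposition \ref{prop:sums}, we may choose $n_0\geq m$, independently of $\mu$, so that \eqref{eq:potential} holds. In the initial position, we replace the first inequality of \eqref{eq:compare} by $\mu(z)\leq2P(z)$. The second one holds for $j>n_0$.

Given a position $(w,I)$, choose $s\in I$ and $\tau\in[T,2T]$ uniformly and independently. Almost surely, $x(s)$ has a code $wz_1z_2\cdots$. Let $I'=[s,s+e^{-\tau}|I|\,]$, and let $w'=wz_1\cdots z_j$ be the longest prefix of the code with $\mu(w')\geq R\,|I'|$. This makes sense once $e^T\geq R$.

\medskip\noindent{\bf Claim.} {\it If $T$ is large in terms of $m_0$, then with probability greater than $1/2$, we have $I'\subset I$ and $1\leq j\leq3T/\nu$, and $(w',I')$ is a position.}

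\medskip We exclude four events in turn.

(a) The point $s$ lies in $I(u)$ for some obstacle $u$ of $w$. By \eqref{eq:potential}, this has probability at most $\ve$. Outside this event, \eqref{eq:compare} and Lemma \ref{lem:coding} give $j\leq3T/\nu$ for $T$ large, since $\mathscr S$ is finite. Furthermore, outside this event, the law of $(z_i)$ is at most $2/\eta$ times the law of the future under $\PP(\,\cdot\,|\,\omega^{(m)}=p)$. In the initial position, it is at most $2/m_0$ times the law of the future under $\PP$.

(b) The interval $I'$ is not contained in $I\cap I(w')$. For a given word $u$, having $w'=u$ and $I'\not\subset I(u)$ requires $e^{-\tau}\leq\mu(u)/(R|I|)$, and requires $s$ to be within $|I'|$ of the right end of $I(u)$. Integrating in $\tau$, the probability of this is at most $\frac1T\min\{e^{-T},\mu(u)/(R|I|)\}$. Among the words of a given length whose intervals meet $I$, all but two have $I(u)\subset I$. Summing over at most $4T/\nu$ lengths, and adding the event $I'\not\subset I$, we get at most
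$$
\frac4\nu\Big(\frac1R+2e^{-T}\Big)+e^{-T}\leq2\ve\;.
$$

(c) The index $j$ is not good. Here, $j$ is {\it good} if $pz_1\cdots z_j$ ends with a word of $\mathscr S$, if the sum of $\psi$ over its suffixes of length greater than $m$ is at most $\ve\eta/4$, and if $P(z_{j+1}|pz_1\cdots z_j)\geq2e^{-H_0}$. In the initial position, we also require $j\geq n_0$. This last condition fails with probability at most $\frac2{m_0}\sum_{|u|=n_0}\min\{P(u),Re^{-T}\}$, which is less than $\ve$ for $T$ large, and we assume it from now on.

Fix $s$, and let $\omega$ be any sequence with future $(z_i)$ whose past ends with $p$. An index $i$ is good if $\sigma^i\omega\in G$. The values of $\tau$ for which $j=i$ form an interval of length at most $-\log\mu(z_{i+1}|wz_1\cdots z_i)$, which is at most $H(\sigma^i\omega)$ by \eqref{eq:compare}. So given $s$, the probability that $j$ is not good is at most $\Sigma_T(\omega)$. By \eqref{eq:birkhoff}, the bounds on the measure of $\Omega-E$ and the domination in (a), this conditional probability exceeds $\ve$ only for a set of $s$ of probability at most $3\ve$, if $T$ is large. In total, (c) has probability at most $5\ve$.

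(d) The sum of $(\mu(u)/|I'|)^\theta$, over the obstacles $u$ of $w$ with $s\notin I(u)$ and $I(u)\cap I'\cap I\neq\emptyset$, exceeds $\ve/2$. Given $\tau$, each $u$ occurs in this sum with probability at most $e^{-\tau}$. By \eqref{eq:potential}, the expected sum is at most $\ve\,e^{-(1-\theta)T}$. So (d) has probability at most $\ve$ for $T$ large.

With probability at least $1-9\ve$, none of these events occurs. Then
$$
R\,|I'|>\mu(w'z_{j+1})\geq e^{-H_0}\mu(w')\;.
$$
Hence $|I'|\geq\eta\,\mu(w')$, and $j\geq1$ if $e^{-T}<\eta$.

It remains to check \eqref{eq:potential} for $(w',I')$. The obstacles of $w'$ that are obstacles of $w$ contribute at most $\ve/2$, by (d). Let $w'z'$ be any other obstacle of $w'$. It is not $\mu$-exceptional, and it has no exceptional suffix starting before $p$, since otherwise it would be an obstacle of $w$. Its longest exceptional suffix is thus $vz'$, where $v$ is a suffix of $pz_1\cdots z_j$ of length greater than $m$. By the minimality of $z'$ and the maximality of $v$, no subword starting before $v$ and ending in $z'$ is exceptional, and no prefix ending in $z'$ is $\mu$-exceptional. By \eqref{eq:telescope} and (i), we get $\mu(z'|w')\leq2P(z'|v)$. These obstacles hence contribute at most $\frac2\eta\sum_v\psi(v)\leq\ve/2$. This proves the claim.

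\medskip\noindent{\bf Conclusion.} Apply the claim to the two measures of the statement, with the same interval $I$. Since both probabilities exceed $1/2$, some $(s,\tau)$ works for both. Starting from the initial positions, we obtain nested compact intervals shrinking to a point $s$.

Each $x_i(s)$ then has an infinite code, in which every subword of length at least $m+3T/\nu$ contains a word of $\mathscr S$. On the other hand, a geodesic that stays long enough in some $\N_1L$ crosses a long sequence of consecutive edges crossed by $L$, and so shares a subword of that length with the code of $L$. By (ii), the geodesics of $\Omega$ with these futures are $h'$-tame after their gate, with $h'$ depending only on $m_0$. The result follows, with $h=h'+O(1)$.
\end{proof}

\subsection{The level curves of the spiraling}

\begin{proof}[Proof of Theorem \ref{theo:B} when $n=2$]
Orient $\dX$, and order the open arc $\mathscr A=\;]\xi_-,\xi_+[$ accordingly. For $y\in\mathscr A$, let $y^*$ be the other endpoint of the line from $y$ perpendicular to $L_0$. For $\zeta\neq\xi_\pm$, let $\br\zeta$ be the minimum on $L_0$ of the Busemann function of $\zeta$ that vanishes at $o$. For $y<x$ in $\mathscr A$, Equation \eqref{eq:ham} gives
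$$
\Phi(y,x):=\log d_{y,L_0}(x,\xi_+)=\tfrac12\big(\br{x,\xi_+}-\br{x,y}-\br{\xi_+,y}\big)+\br y\;.
$$
By \eqref{eq:otal}, if $y<x<x'$, then
\begin{equation}\label{eq:dx}
\Phi(y,x)-\Phi(y,x')=\lambda([\xi_+,y]\times[x,x'])\;.
\end{equation}

If $\zeta\in\;]\xi_+,\xi_-[$, the line $(y,\zeta)$ crosses $L_0$. Hence $\br y+\br\zeta\leq\br{y,\zeta}$, with equality for $\zeta=y^*$. For $y<y'<x$, this gives
$$
\br{y',y'^*}-\br{y,y'^*}\leq\br{y'}-\br y\leq\br{y',y^*}-\br{y,y^*}\;.
$$
Put $\Lambda(\zeta)=\lambda([x,\zeta]\times[y,y'])+\lambda([\xi_+,\zeta]\times[y,y'])$. By \eqref{eq:otal}, we obtain
\begin{equation}\label{eq:dy}
\Lambda(y'^*)\leq\Phi(y',x)-\Phi(y,x)\leq\Lambda(y^*)\;.
\end{equation}

Thus $\Phi$ is increasing in $y$, and it decreases from $+\infty$ to $-\infty$ as $x$ goes from $y$ to $\xi_+$. Fix a compact arc $Y\subset\mathscr A$ with nonempty interior. For $c>0$ small, the equation $\Phi(y,x)=\log c$ defines an increasing homeomorphism $x_c$ from $Y$ to an arc close to $\xi_+$, and $F_{L_0}(y,x_c(y))=c$. Consider the sets of geodesics
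\begin{align*}
U&=\{(\zeta,x_c(y)):y\in Y,\;\zeta\in[\xi_+,y]\}\;,\\
U'&=\{(\zeta,y):y\in Y,\;\zeta\in[x_c(y),y^*]\}\;,\\
U''&=\{(\zeta,y):y\in Y,\;\zeta\in[\xi_+,y^*]\}\;,
\end{align*}
and the measures $\mu_1={\bf1}_U\lambda$ and $\mu_2=({\bf1}_{U'}+{\bf1}_{U''})\lambda$. By monotonicity, the slices of these three sets at a fixed $\zeta$ are arcs.

Sum \eqref{eq:dx} and \eqref{eq:dy} along finer and finer subdivisions of a subarc of $Y$. Graphs of homeomorphisms are $\lambda$-null by Corollary \ref{coro:atoms}. In the limit, we find that $x_c$ sends the distribution of the positive endpoint under $\mu_2$ to its distribution under $\mu_1$. The common mass is at least $m_1=\lambda(U'')>0$, which does not depend on $c$.

By Lemma \ref{lem:F} (2), a power $\ga_c$ of $\ga_0$ maps $x_c(Y)$ into a fixed compact arc $Z$, with $Y\subset Z\subset\mathscr A$. As $c\to0$, the arc $\ga_cY$ tends to $\xi_-$. So for $c$ small, both $(\ga_c)_*\mu_1$ and $\mu_2$ are carried by a fixed box $A_0\times Z$.

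Every point of $Z$ other than a vertex lies in the open positive arc of a gate whose negative arc contains $A_0$: take a gate far along a geodesic ending at this point. Choose finitely many such positive arcs $B_1,\dots,B_q$ that cover $Z$ except for a set $Z'$ with $\lambda(A_0\times Z')\leq m_1/6$. Then for some $i,j$, the arc
$$
\{y\in Y\cap\overline{B_i}\;:\;\ga_cx_c(y)\in\overline{B_j}\}
$$
has mass at least $m_1/(2q^2)$ under $\mu_2$.

Restrict $\mu_2$ to this arc of positive endpoints, and $(\ga_c)_*\mu_1$ to its image by $\ga_cx_c$. Move the two gates to their representatives in $\Omega$, which involves only finitely many elements of $\Ga$, and normalize $\lambda$. We get two admissible measures of equal mass, bounded below independently of $c$, with parametrizations that correspond under $\ga_cx_c$.

By Proposition \ref{prop:game}, there is $y\in Y$ such that $y$ and $\ga_cx_c(y)$ are $h$-tame, with $h$ independent of $c$. Then $x_c(y)$ is $h$-tame as well. By Proposition \ref{prop:criterion}, every small $c>0$ belongs to $\Sp$, and so does $0$.
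\end{proof}

\section{Applications to Diophantine approximation}\label{sec:dioph}

We now prove Corollary \ref{coro:C}. The groups below may have torsion. In each case, we apply our results to a torsion-free subgroup of finite index, which has finitely many orbits in $\LL$.

\medskip
(1) Let $\Ga$ have finite index in ${\rm PSL}_2(\ZZ)$, let $\alpha_0$ be a real quadratic irrational, and denote Galois conjugation by $\alpha\mapsto\alpha^\sigma$. Put $\E=\Ga\cdot\{\alpha_0,\alpha_0^\sigma\}$. The {\it quadratic Lagrange spectrum} of $(\alpha_0,\Ga)$ consists of the numbers
$$
\liminf_{\alpha\in\E,\;|\alpha-\alpha^\sigma|\to0}\;\frac{2\,|x-\alpha|}{|\alpha-\alpha^\sigma|}\;,\qquad x\in\RR-(\QQ\cup\E)\;.
$$
By \cite[\S6.1]{PP}, it is the set $\Sp$ for the upper halfplane, with $\xi_\infty=\infty$ and $\LL$ the set of lines joining $\alpha$ to $\alpha^\sigma$ for $\alpha\in\E$. It contains a Hall ray by Section \ref{sec:surfaces}. Thus \cite[Theo.~6.4 (3)]{PP}, proved there for imaginary quadratic fields, also holds over $\QQ$.

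\medskip
(2) The {\it quadratic Heisenberg-Lagrange spectrum} of \cite[\S6.2]{PP} consists of the lower limits of $d_{\rm Cyg}(x,r)/d_{\rm Cyg}(r,r^\sigma)$. Here $d_{\rm Cyg}$ is the Cygan distance on the Heisenberg group, and $r,r^\sigma$ are the endpoints of the translates of an axis of an arithmetic lattice acting on complex hyperbolic space. The Cygan distance is a constant multiple of a Hamenst\"adt distance based at the cusp \cite[\S3]{PP}. This spectrum is therefore $\Sp'$, and it is closed by Theorem \ref{theo:closed}.

\end{document}
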